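# A Fair Price: The Exact Regret of Max-Min Fairness with Multi-player Bandits

Claude

*Autonomous unpublished manuscript*

## Abstract

Suppose that $N$ players share $M$ arms for $T$ turns. Each player has her own unknown reward distributions, players who choose the same arm receive nothing, and no one sees anything but her own reward. The players want to learn a max-min fair matching. We determine the regret of this problem. On every instance $\nu$, our distributed algorithm has regret at most $C(\nu)\log T+O(\log^{4/5}T)$, where $C(\nu)$ is the value of an explicit linear program. No uniformly good algorithm, even a centralized one, has a smaller constant on any instance. Among instances with gap $\Delta$, the largest constant is of order $M/\Delta+\min\{N^2/\Delta,\,N/\Delta^2\}$. A second algorithm attains this order at every horizon, up to a polynomial additive term. It also attains the minimax rate $\sqrt{(M+N^2)T}$ up to a factor $\sqrt{\log T}$.

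## 1 Introduction

When several learners draw on one pool of resources, the experiments of each are paid for in part by the others. Multi-player bandits model this by giving zero reward to players who pick the same arm, as happens to devices that transmit on the same wireless channel. Most of the literature maximizes the sum of the rewards. A designer who owes every user a level of service would rather maximize the expected reward of the worst-off player.

Bistritz et al. (2020; 2021) introduced this max-min problem and achieved regret $C_0+O((M+\log\log T)\log T)$, where $C_0$ depends on the reward gaps and on the absorption time of a Markov chain. They asked whether $O(\log T)$ is possible with unknown parameters, and how the factor in front of $\log T$ depends on the problem. For $M=N$, Leshem (2023) obtained $O(N^3f(\log T)\log T)$ for a slowly diverging $f$, while keeping all estimates local.

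The strongest earlier bound that we know comes from the BEACON algorithm of Shi et al. (2021), which sends estimates through forced collisions. Their Corollary 1 covers monotone Lipschitz objectives. Applied to the minimum of the means, it gives

$$\tilde O\Big(\Big(\sum_{e}\frac1{\Delta_e}+N^2M\Big)\log T\Big)\le\tilde O\Big(\Big(\frac{NM}{\Delta}+N^2M\Big)\log T\Big).\tag{1}$$

Here $\Delta_e$ is the least positive gap of a matching that contains the player-arm pair $e$, and $\Delta=\min_e\Delta_e$. Logarithmic regret is therefore already available, and what remains is its coefficient.

Exact coefficients are known for other objectives. Graves & Lai (1997) gave the general form of the lower bound. Centralized algorithms attain it in structured bandits (Combes et al., 2017), in semi-bandits with a linear objective (Cuvelier et al., 2021) and in serial-dictatorship markets (Xu et al., 2026). Proutiere & Wang (2019) attain it distributedly for the sum of rewards with identical players. For max-min objectives, Du et al. (2021) study pure exploration, and Lim et al. (2024) study centralized time-sharing among identical users.

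Three obstacles stand in the way here. First, optimal matchings are usually not unique, and the max-min value may be attained by several pairs. Second, the cheapest way to rule out a matching adds up evidence held by different players, so deciding on one pair at a time is wasteful. Third, signaling must cost only $o(\log T)$. We deal with all three by having the players certify a matching before they exploit it. The certificate needs only a few numbers per pair, and it never has to tell two optimal matchings apart.

Our main theorem attains the optimal coefficient on every instance of the model of Bistritz et al., including instances with ties. Our second theorem replaces the coefficient on the right of (1) by

$$H(\Delta)=\frac M\Delta+\min\Big\{\frac{N^2}{\Delta},\frac N{\Delta^2}\Big\}\tag{2}$$

at every horizon, and we prove that this order is the best possible. It gains a factor of order $N$ over (1) when $M\ge N^2$, and of order $N^2$ when $\Delta$ is a constant.

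### 1.1 Outline

Section 2 sets up the problem and proves the lower bounds. Section 3 gives the main algorithm and states both theorems. Section 4 explains how the players coordinate, and Sections 5–7 analyze the phases of the algorithm. Section 8 gives the second algorithm, and Section 9 concludes. The theorems are proved in Sections 10 and 11.

## 2 Problem Formulation

There are $N$ players and $M\ge\max\{N,2\}$ arms. The players start together and know $M$, but not $N$ or the horizon $T$. We call a player-arm pair $e=(n,i)$ an *edge*. An *instance* $\nu$ gives each edge a continuous distribution $\nu_e$ on $[0,1]$, with mean $\mu_e\in(0,1)$.

At turn $t$ the players choose a profile of arms $a(t)$. If player $n$ is alone on arm $i$, she receives a sample from $\nu_{n,i}$, and otherwise she receives zero. Samples are independent across players and turns. A player observes only her own reward. By continuity, it tells her almost surely whether she collided.

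A *matching* is a profile without collisions, and we identify it with its $N$ edges. Its value is $v(a)=\min_{e\in a}\mu_e$. Every other profile has value $0$. Let $\gamma^*=\max_av(a)$, and let $\Delta_a=\gamma^*-v(a)$ be the *gap* of $a$. Let $\Delta$ be the least positive gap of a matching, with $\Delta=1$ if all matchings are optimal.

**Definition 1.** The regret is $R(T)=\mathbb E\sum_{t=1}^T\Delta_{a(t)}$.

This is the expectation of the regret used by Leshem (2023). Bistritz et al. (2020) write the minimum over players outside the expectation. Their quantity is at most $R(T)$, so all our upper bounds hold for it too. Our lower bounds concern $R(T)$, since a lottery can make the other quantity negative. For example, if two players both have means $(0.9,0.1)$, a uniformly random matching gives each of them $0.5$, although $\gamma^*=0.1$.

For $\lambda\in[0,1]$ and $\theta\in[0,1)$, define the *score*

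$$g_{\lambda,\theta}(x)=\log\Big(1-\lambda+\lambda\,\frac{1-x}{1-\theta}\Big).$$

Let $K_e$ be the infimum of $\mathrm{KL}(\nu_e,Q)$ over distributions $Q$ on $[0,1]$ with mean greater than $\gamma^*$. The duality formula of Honda & Takemura (2010) states that

$$K_e=\max_{0\le\lambda\le1}\mathbb E_{X\sim\nu_e}\,g_{\lambda,\gamma^*}(X).\tag{3}$$

Thus $K_e$ is finite. It is zero if $\mu_e\ge\gamma^*$, by Jensen's inequality, and positive otherwise, by Pinsker's inequality.

The infimum is unchanged if $Q$ must be continuous. Indeed, spreading each atom of $Q$ over a short interval keeps the mean above $\gamma^*$. It cannot increase the divergence, because $\nu_e$ gives the atoms no mass.

**Definition 2.** Let $B$ be the set of edges that have mean $\gamma^*$ and lie in an optimal matching. A *challenger* is a matching disjoint from $B$. For weights $y=(y_b)$ on the matchings, let $x_e(y)=\sum_{b\ni e}y_b$. Define

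$$C(\nu)=\min\Big\{\sum_b\Delta_by_b:\ y\ge0,\ \ \sum_{e\in a}K_e\,x_e(y)\ge1\text{ for every challenger }a\Big\}.\tag{4}$$

Every optimal matching meets $B$, so every challenger has an edge with $K_e>0$. Hence (4) is feasible and its minimum is attained.

For $N=1$, (4) is the classical single-player constant. For $N=M=2$ with $\mu_{1,2},\mu_{2,1}<\mu_{1,1}\le\mu_{2,2}$, it equals $\Delta/(K_{1,2}+K_{2,1})$, which shows how the evidence of two players adds up.

Both of our lower bounds use one standard inequality. Let $V_e$ count the turns up to $T$ in which $e$ is played without collision. Suppose that every profile has gap at least $\delta$ under at least one of the instances $\nu,\nu'$. Then every algorithm, centralized or not, satisfies

$$R_\nu(T)+R_{\nu'}(T)\ge\frac{\delta T}4\exp\Big(-\sum_e\mathbb E_\nu[V_e]\,\mathrm{KL}(\nu_e,\nu'_e)\Big).\tag{5}$$

To see this, let $A$ be the event that at least $T/2$ turns have $\nu$-gap at least $\delta$. The left side is at least $\frac{\delta T}2(\mathbb P_\nu(A)+\mathbb P_{\nu'}(A^c))$. By the Bretagnolle–Huber inequality, the two probabilities sum to at least $\frac12\exp(-\mathrm{KL}(\mathbb P_\nu,\mathbb P_{\nu'}))$. By the chain rule, this divergence is the sum in (5). See Lattimore & Szepesvári (2020, Chapters 14–15).

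An algorithm is *uniformly good* if $R(T)=o(T^\alpha)$ on every instance, for every $\alpha>0$. The next proposition specializes the argument of Graves & Lai (1997) to our problem.

**Proposition 1.** Every uniformly good algorithm, even a centralized one, has $\liminf_{T\to\infty}R(T)/\log T\ge C(\nu)$ on every instance $\nu$.

*Proof.* Assume that the lower limit $\ell$ is finite, and pass to a sequence of horizons that attains it. For each profile $u$, fix a matching $b(u)$ that contains all the collision-free edges of $u$. Then $\Delta_{b(u)}\le\Delta_u$.

For suboptimal $b$, let $y_b(T)\log T$ be the expected number of turns with $b(a(t))=b$. For optimal $b$, let $y_b(T)=0$. Then $\sum_b\Delta_by_b(T)\le R(T)/\log T$. Along a subsequence, $y(T)$ therefore converges to some $y$ with $\sum_b\Delta_by_b\le\ell$. We show that $y$ is feasible in (4).

Let $a$ be a challenger and let $S=\{e\in a:\mu_e\le\gamma^*\}$. No edge of $S$ lies in an optimal matching, so $\mathbb E_\nu V_e\le x_e(y(T))\log T$ for $e\in S$. Fix $\xi>0$. Form $\nu'$ by giving each $e\in S$ a continuous distribution with mean above $\gamma^*$ and $\mathrm{KL}(\nu_e,\nu'_e)\le K_e+\xi$.

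Under $\nu'$ the value of $a$ exceeds $\gamma^*$, while every $\nu$-optimal matching still has value $\gamma^*$. So (5) holds with some $\delta>0$ that does not depend on $T$. Take logarithms in (5), divide by $\log T$, and use uniform goodness. This gives $\sum_{e\in S}(K_e+\xi)x_e(y)\ge1$. Now let $\xi\to0$. ∎

**Proposition 2.** There is an absolute constant $c>0$ such that, for all $N$ and $M$:

(a) For every $\delta\in(0,1/8]$, some instance has $\Delta=\delta$ and $C(\nu)\ge cH(\delta)$.

(b) For every $T\ge64N^2(M+N^2)$, every algorithm has $R(T)\ge c\sqrt{(M+N^2)T}$ on some instance.

*Proof.* For $\mu\in[\frac38,\frac58]$, let $P_\mu$ be uniform on $[\frac12,1]$ with probability $p=2\mu-\frac12$, and uniform on $[0,\frac12]$ otherwise. Its mean is $\mu$, and

$$\mathrm{KL}(P_\mu,P_{\mu'})\le\frac{(p-p')^2}{p'(1-p')}\le22(\mu-\mu')^2.$$

We build two instances from these distributions. In both, edge $(1,1)$ has mean $\frac12$ and the edges in a set $S$ have mean $\frac12-\delta$.

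1. In the first, $S=\{(1,i):i\ge2\}$, and all remaining edges have mean $\frac58$. Put $h=1$.
2. The second requires $N\ge3$. Put $h=\lfloor(N-1)/2\rfloor\ge N/4$, take disjoint sets $I,I'\subseteq\{2,\dots,N\}$ of size $h$, and let $S=I\times I'$. Give mean $\frac58$ to $(n,n)$ for $n\ge2$, to $(1,i)$ for $i\in I$, and to $(i',1)$ for $i'\in I'$. All remaining edges have mean $\frac38$.

Call a matching *admissible* if it avoids the remaining edges of the second construction. In the first construction, call every matching admissible. In the second, the admissible matchings are the identity and the 3-cycles $1\to i\to i'\to1$, because every nontrivial cycle must pass through $1$.

In both constructions, each admissible matching contains exactly one edge of $S\cup\{(1,1)\}$, and each such edge lies in an admissible matching. Hence $\gamma^*=\frac12$, $\Delta=\delta$ and $B=\{(1,1)\}$. Every other profile has gap at least $\frac18$ and at most $h$ edges in $S$. So every profile $u$ satisfies

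$$\Delta_u\ge\min\{\delta,1/(8h)\}\cdot|u\cap S|.\tag{6}$$

(a) An admissible matching through $e\in S$ is a challenger, and $e$ is its only edge with $K_e>0$. Since $K_e\le22\delta^2$, every feasible $y$ has $x_e(y)\ge1/(22\delta^2)$. By (6),

$$C(\nu)\ge\frac{|S|\min\{\delta,1/(8h)\}}{22\delta^2}.$$

This is $(M-1)/(22\delta)$ in the first construction and $\frac1{22}\min\{h^2/\delta,\,h/(8\delta^2)\}$ in the second. The larger of the two is at least $cH(\delta)$. For $N\le2$ the first suffices.

(b) Take the construction with the larger $S$, so that $|S|$ lies between a constant multiple of $M+N^2$ and $M+N^2$. Set $\delta=\sqrt{|S|/T}\le1/(8N)$. By (6), some $e\in S$ has $\mathbb E_\nu V_e\le R_\nu(T)/(\delta|S|)$.

Form $\nu'$ by raising the mean of $e$ to $\frac12+\delta$. The $\nu$-optimal matchings then have $\nu'$-gap $\delta$, and (5) gives

$$R_\nu(T)+R_{\nu'}(T)\ge\tfrac14\sqrt{|S|T}\,\exp\big(-88R_\nu(T)/\sqrt{|S|T}\big).$$

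So one of the two regrets is at least $\sqrt{|S|T}/88$. ∎

## 3 The Certified Fair Bandit Algorithm

The algorithm estimates the program (4), plays its solution, and tests whether the resulting samples justify a long exploitation. If they do not, it falls back on uniform sampling. This pattern comes from centralized work (Lattimore & Szepesvári, 2017; Dong & Ma, 2023). The use of the scores in (3) as test statistics goes back to Honda & Takemura (2010) and Agrawal et al. (2021). As in Bistritz et al. (2020), time is divided into epochs of four phases.

1. **Exploration phase.** The players estimate the coefficients of (4). Over all epochs this costs $O(\log^{4/5}T)$.
2. **Matching phase.** The players play the matchings chosen by the estimated program and accumulate scores. Epoch $k$ needs a total score of $k^5$ on each challenger, but buys only the increment $5k^4$. The constraints are linear, so the increments add up even if the solutions do not converge. This costs $C(\nu)\log T+O(\log^{4/5}T)$.
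3. **Consensus phase.** The players test their candidate. Challengers are ruled out by their scores. All other matchings contain an edge of $B$, and such edges can be measured at no regret. Including signaling, this costs $o(\log^{4/5}T)$.
4. **Exploitation phase.** The players play the agreed matching for about $\exp(k^5)$ turns. This costs $O(\log^{1/5}T)$.

A *sweep* consists of $M$ turns $s=1,\dots,M$ in which player $n$ plays arm $n+s \pmod M$. It samples every edge once. We write

$$\lfloor x\rfloor_k=\lfloor kx\rfloor/k,\qquad\Lambda_k=\{0,\tfrac1k,\dots,\tfrac{k-1}k\},\qquad J_k=\{j\in\mathbb N:\sqrt k\le j\le k\}.$$

To *share* a number is to make it known to all players through collisions, as in Section 4. Joint choices are computed from shared numbers with a fixed tie-breaking rule, so the players always agree on them.

---

**Algorithm 1: Certified Fair Bandit**

**Initialization.** Rank the players (Lemma 1). Then run the following for $k=2,3,\dots$

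**1. Exploration phase.**

- Play $k^3$ sweeps. Let $\hat\mu_e$ be the mean of these samples of $e$, rounded by $\lfloor\cdot\rfloor_k$. Share all $\hat\mu_e$.
- Let $\theta_k=\max_b\min_{e\in b}\hat\mu_e$, attained by a matching $\hat a^k$. Let $\hat\Delta_b=\theta_k-\min_{e\in b}\hat\mu_e$.
- The owner of $e$ picks $\lambda_{e,k}\in\Lambda_k$ to maximize the average of $g_{\lambda,\theta_k}$ over these samples. If the maximum is $\hat g$, she sets $\kappa_{e,k}=\max\{0,\lfloor\hat g\rfloor_k-1/k\}$. If $\kappa_{e,k}=0$, she resets $\lambda_{e,k}=0$. Share all $\kappa_{e,k}$.

**2. Matching phase.**

- Call a matching $b$ *plausible* if $\hat\Delta_b\le4/k$. Let $B_k$ be the set of edges that lie in a plausible matching and have $\hat\mu_e\le\theta_k+4/k$.
- Let $y^k\ge0$ minimize $\sum_b(\hat\Delta_b+4/k)y_b$ subject to
$$\sum_{e\in a}\kappa_{e,k}\,x_e(y)\ge1\quad\text{for every matching }a\text{ disjoint from }B_k.\tag{7}$$
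If (7) is infeasible, let $y^k=0$.
- Play each matching $b$ for $\lceil5k^4y^k_b\rceil$ turns. Let $Z_{e,k}$ be the sum of $g_{\lambda_{e,k},\theta_k}$ over the samples of $e$ from this phase.

**3. Consensus phase.**

- Play $\hat a^k$ for a batch of $k^7$ turns. For each $e\in B_k$, play a plausible matching containing $e$ for a further batch of $k^7$ turns.
- Share the integers $W_e=\lfloor\sum_{j\in J_k}Z_{e,j}\rfloor$ and the outcomes of the first two of the following tests.
  - (T1) In the first batch, every edge of $\hat a^k$ has sample mean at least $\theta_k-3/k$.
  - (T2) In its own batch, every $e\in B_k$ has sample mean at most $\theta_k+7/k$.
  - (T3) $\theta_j\le\theta_k+4/\sqrt k$ for all $j\in J_k$.
  - (T4) $\sum_{e\in a}W_e\ge k^5$ for every matching $a$ disjoint from $B_k$.
- If all four tests pass, let $a^k=\hat a^k$. Otherwise *fall back*: play $k^7$ sweeps, share their sample means rounded by $\lfloor\cdot\rfloor_k$, and let $a^k$ be a max-min matching for these numbers.

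**4. Exploitation phase.** Play $a^k$ for $\lceil\exp(k^5)\rceil$ turns.

---

**Theorem 1 (Main Theorem).** Let $\nu$ be any instance, and let all players follow Algorithm 1. Then

$$R(T)\le C(\nu)\log T+O(\log^{4/5}T),$$

where the implied constant depends only on the instance. Consequently $R(T)/\log T\to C(\nu)$, which is the least value possible for a uniformly good algorithm.

In particular, the lack of a controller and of a communication channel costs nothing to first order. The implied constant can be large when $\Delta$ is small. The next theorem, for the algorithm of Section 8, has only absolute constants.

**Theorem 2.** There is an absolute constant $c'$ such that, on every instance and for every $T\ge2$, Algorithm 2 has

$$R(T)\le c'\min\Big\{H(\Delta)\log T,\ \sqrt{(M+N^2)T\log T}\Big\}+c'N^2M\log^2M.$$

Proposition 1 and Theorem 2 give $C(\nu)\le c'H(\Delta)$. With Proposition 2(a), the supremum of $C(\nu)$ over instances with a given gap $\Delta\le1/8$ is therefore $\Theta(H(\Delta))$, for all $N$ and $M$.

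## 4 Coordination through Collisions

The first lemma combines known routines: musical chairs (Rosenski et al., 2016), the consensus sweep of Bistritz et al. (2020), and sequential hopping (Boursier & Perchet, 2019).

**Lemma 1 (Ranking).** In $O(M\log M)$ expected turns, the players can learn $N$, take distinct ranks $1,\dots,N$, and finish at the same turn.

*Proof.* The players repeat the following block, throughout which a seated player stays on her arm. For $\lceil M\log2M\rceil$ turns, each unseated player picks a uniformly random arm and sits there if she does not collide. Then, for $M$ turns, each unseated player plays the arms $1,\dots,M$ in order.

A seated player collides in the second part exactly when someone is unseated, so all players know whether to repeat. In each turn of the first part, an unseated player sits with probability at least $1/M$. By a union bound, each block is the last with probability at least $1/2$.

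Next, in turns $s=1,\dots,2M$, the player seated on $i$ plays $i$ if $s\le2i$, and $s-i\pmod M$ otherwise. Players seated on $i<j$ can meet only when $2i<s\le2j$. There $|s-i-j|<M$, so they meet exactly at $s=i+j$. Each player thus has $N-1$ collisions. Her rank is one more than the number of collisions she has before she starts to move. ∎

From now on we condition on the ranking and name the players by their ranks. This changes neither $C(\nu)$ nor $\Delta$.

Boursier & Perchet (2019) send one bit per turn through forced collisions. We add the classical device of pulse-position modulation, in which the time of a single collision carries many bits.

**Lemma 2 (Sharing).** Suppose that each player holds $\ell$ bits, and that all players know $\ell$, a matching $a$ and an integer $w\ge1$. Then they can share all the bits, almost surely without error, in at most $2N\lceil N\ell/w\rceil$ windows of $2^w$ turns. Each window has regret at most $1+2^w\Delta_a$.

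*Proof.* Each player sends her bits to player 1, who then sends all $N\ell$ bits to each player. A window carries $w$ bits from one sender to one receiver. Everyone plays $a$, except that the sender plays the receiver's arm in the one turn whose index encodes the bits. The receiver reads this index from her only zero reward. ∎

Algorithm 1 uses $w=1$ and the matching $a_n=n$. Larger windows are needed in Section 8.

## 5 Exploration Phase

In Sections 5–7 and 10, implied constants and the meaning of "large $k$" may depend on the instance. A sequence is *negligible* if it is $O(k^{-p})$ for every $p$. We may assume that the rewards are read from independent i.i.d. tables, one for each edge in each phase, batch and fallback of each epoch. This does not change the law of the game.

Let $G_k$ be the event that, in the $k$-th exploration phase, the following averages are within $1/k$ of their expectations for every edge: the sample mean, and the average of $g_{\lambda,\theta}$ for all $\lambda,\theta\in\Lambda_k$.

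**Lemma 3 (Exploration Accuracy).** The probability $\mathbb P(G_k^c)$ is negligible. There is a constant $c_1$ such that, for large $k$, the event $G_k$ implies the following.

(i) $|\hat\mu_e-\mu_e|\le2/k$, $|\theta_k-\gamma^*|\le2/k$ and $|\hat\Delta_b-\Delta_b|\le4/k$, for all edges $e$ and matchings $b$.

(ii) The plausible matchings are exactly the optimal ones, and $B_k=B$.

(iii) $(1-c_1/k)K_e\le\kappa_{e,k}\le\mathbb E_{X\sim\nu_e}\,g_{\lambda_{e,k},\theta_k}(X)$ for all $e$.

*Proof.* For $\lambda,\theta\in\Lambda_k$, the argument of the logarithm in $g_{\lambda,\theta}$ lies in $[1/k,k]$. Hence $|g_{\lambda,\theta}|\le\log k$, and Hoeffding's inequality gives

$$\mathbb P(G_k^c)\le2NM\exp(-2k)+2NMk^2\exp\Big(-\frac k{2\log^2k}\Big).$$

(i) Rounding adds an error of at most $1/k$. Minima and maxima are 1-Lipschitz in the supremum norm.

(ii) By (i), optimal matchings are plausible, and plausible matchings have gap at most $8/k<\Delta$. Now let $e$ lie in an optimal matching. If $\mu_e=\gamma^*$, then $\hat\mu_e\le\theta_k+4/k$. Otherwise $\mu_e>\gamma^*+8/k$ for large $k$, and so $\hat\mu_e>\theta_k+4/k$.

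(iii) If $\kappa_{e,k}>0$, the upper bound follows from $\kappa_{e,k}\le\hat g-1/k$ and $G_k$. If $\kappa_{e,k}=0$, then $\lambda_{e,k}=0$ and the score vanishes.

For the lower bound we may assume that $K_e>0$. Let $\lambda^*>0$ attain the maximum in (3), and choose $\lambda\in\Lambda_k\cap[\lambda^*-1/k,\lambda^*]$. The score is concave in $\lambda$ and vanishes at $\lambda=0$, so

$$\mathbb E\,g_{\lambda,\gamma^*}\ge(\lambda/\lambda^*)K_e\ge K_e-O(1/k).$$

Since $\gamma^*<1$, we also have

$$|g_{\lambda,\theta_k}-g_{\lambda,\gamma^*}|\le\Big|\log\frac{1-\theta_k}{1-\gamma^*}\Big|=O(1/k).$$

Therefore $\kappa_{e,k}\ge\hat g-2/k\ge\mathbb E\,g_{\lambda,\theta_k}-3/k\ge K_e-O(1/k)$. There are finitely many edges, so one constant $c_1$ serves for all of them. ∎

## 6 Matching Phase

The surcharge $4/k$ in the estimated objective has two uses. It bounds the length of the phase when the estimates are wrong, and it makes the objective an upper bound on the true cost when they are right.

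**Lemma 4 (Matching Regret).** The $k$-th matching phase always lasts at most $5Mk^6+M^N$ turns. For large $k$, on $G_k$, the system (7) is feasible and the phase has regret at most $5C(\nu)k^4+O(k^3)$.

*Proof.* If (7) is infeasible, the phase is empty. If it is feasible, then every matching disjoint from $B_k$ has an edge with $\kappa_{e,k}\ge1/k$. Putting weight $k$ on each of the $M$ matchings of a sweep is then feasible, with objective at most $3Mk$. Every coefficient of the objective is at least $4/k$, so $\sum_by^k_b\le Mk^2$. Rounding up adds at most one turn for each of the at most $M^N$ matchings.

Now assume $G_k$, and let $y^*$ solve (4). By Lemma 3(ii) and (iii), the vector $y^*/(1-c_1/k)$ satisfies (7). By Lemma 3(i) and the optimality of $y^k$,

$$\sum_b\Delta_by_b^k\le\sum_b\Big(\hat\Delta_b+\frac4k\Big)y_b^k\le\frac{\sum_b(\Delta_b+8/k)y_b^*}{1-c_1/k}=C(\nu)+O(1/k).$$

Multiply by $5k^4$ and add $M^N$ for the rounding. ∎

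The length bound shows that each $|W_e|$ is at most a known polynomial in $k$. So every number shared in epoch $k$ fits in a predetermined $O(\log k)$ bits, and all sharing in that epoch takes $O(\log k)$ turns.

## 7 Consensus Phase

We show that the tests rarely fail, and that they pass a suboptimal matching with probability $O(\exp(-k^5))$. The second bound is far smaller than our bound on $\mathbb P(G_k^c)$, so its proof cannot assume that the estimates are accurate.

Let $\mathcal F$ be the σ-field generated by all the exploration tables. It determines all $\theta_j$, $\lambda_{e,j}$ and $y^j$, and the matchings played in the batches. Given $\mathcal F$, the rewards of the matching phases and batches are independent, and their numbers are fixed.

For a matching $a$, put

$$Y_k(a)=\sum_{e\in a}\sum_{j\in J_k}Z_{e,j}.$$

Let $U_k$ be the event that every sample mean in (T1) and (T2) is within $1/k$ of its expectation. There are at most $2NM$ of these means, so Hoeffding's inequality gives

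$$\mathbb P(U_k^c)\le4NM\exp(-2k^5).\tag{8}$$

**Lemma 5 (Fallback Probability).** The probability of a fallback in epoch $k$ is negligible.

*Proof.* Let $k$ be large and let $A_k=\bigcap_{j\in J_k}G_j\in\mathcal F$. Every $j\in J_k$ is at least $\sqrt k$. Hence Lemma 3 applies to each such $j$, and $\mathbb P(A_k^c)$ is negligible.

On $A_k$ we have $\theta_j-\theta_k\le2/j+2/k\le4/\sqrt k$, so (T3) passes. The edges of $\hat a^k$ have $\mu_e\ge\theta_k-2/k$, and those of $B_k$ have $\mu_e\le\theta_k+6/k$. So (T1) and (T2) pass on $A_k\cap U_k$.

It remains to treat (T4). On $A_k$, for every $j\in J_k$, we have $B_j=B$ and $y^j$ satisfies (7). Fix a challenger $a$. The $j$-th matching phase samples $e$ at least $5j^4x_e(y^j)$ times. By Lemma 3(iii), each of these scores has conditional mean at least $\kappa_{e,j}\ge0$. Thus, on $A_k$,

$$\mathbb E[Y_k(a)\mid\mathcal F]\ge\sum_{j\in J_k}5j^4\sum_{e\in a}\kappa_{e,j}\,x_e(y^j)\ge\sum_{j\in J_k}5j^4=k^5+\tfrac52k^4+O(k^3)\ge k^5+2k^4.$$

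By Lemma 4, $Y_k(a)$ is a sum of $O(k^7)$ conditionally independent terms in $[-\log k,\log k]$. Hoeffding's inequality gives, on $A_k$,

$$\mathbb P\big(Y_k(a)<k^5+k^4\mid\mathcal F\big)\le\exp\big(-\Omega(k/\log^2k)\big).$$

Finally, $\sum_{e\in a}W_e\ge Y_k(a)-N$ and $N\le k^4$. A union bound over the challengers, together with (8), completes the proof. ∎

**Lemma 6 (Soundness).** For $k\ge(12/\Delta)^2$,

$$\mathbb P(a^k\text{ is not optimal})\le\exp(-k^5)+6NM\exp(-2k^5).$$

*Proof.* Except with probability $2NM\exp(-2k^5)$, all the rounded fallback means are within $2/k$ of the true means. A fallback then returns a matching with gap at most $4/k<\Delta$, which is optimal.

Fix an optimal matching $a^*$. Suppose that $U_k$ holds, that all tests pass, and that $\hat a^k$ is not optimal. Then (T1) gives

$$\theta_k\le v(\hat a^k)+4/k\le\gamma^*-\Delta+4/k.$$

By (T2), every $e\in B_k$ has $\mu_e\le\theta_k+8/k<\gamma^*$. So $a^*$ is disjoint from $B_k$, and (T4) gives $Y_k(a^*)\ge k^5$. By (T3), the event

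$$D_k=\{\theta_j\le\gamma^*\text{ for all }j\in J_k\}\in\mathcal F$$

also occurs.

On $D_k$, a sample $X$ of an edge $e\in a^*$ in the matching phase of an epoch $j\in J_k$ satisfies

$$\mathbb E\big[\exp g_{\lambda_{e,j},\theta_j}(X)\mid\mathcal F\big]=1-\lambda_{e,j}+\lambda_{e,j}\frac{1-\mu_e}{1-\theta_j}\le1,$$

because $\mu_e\ge\gamma^*\ge\theta_j$. By conditional independence, $\mathbb E[\exp Y_k(a^*)\mid\mathcal F]\le1$ on $D_k$. Markov's inequality now gives

$$\mathbb P\big(D_k\cap\{Y_k(a^*)\ge k^5\}\big)\le\exp(-k^5).$$

Adding (8) and the error probability of the fallback proves the lemma. ∎

## 8 Finite Horizons

Our second algorithm eliminates matchings, as in Boursier et al. (2020). It sends only corrections to earlier estimates, as in Shi et al. (2021). The gain over (1) comes from Lemma 2 and from the way the surviving edges are sampled.

Fix a surviving matching $a$. Edges to arms that $a$ leaves unused can be sampled in parallel, by $M$ surviving matchings. For the other edges there are two options: up to $N^2$ surviving matchings, which have small gaps, or $N$ rotations of $a$, whose gaps may be large. These options give the two terms of the minimum in (2). A short pilot decides when to switch from rotations to surviving matchings.

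---

**Algorithm 2: Fair Elimination**

**Pilot.** Rank the players and play $\lceil128N^2\log(2N^3M)\rceil$ sweeps. Share the sample means, rounded down to multiples of $1/(16N)$, using $w=1$. Compute the gaps $\tilde\Delta_b$ of the matchings for the shared matrix. Let $d$ be the least $\tilde\Delta_b$ that is at least $1/(2N)$, with $d=1$ if there is none.

**Runs.** For $L=2,4,8,\dots$, run the following and cut it off after exactly $2^L$ turns. Let $E_1$ be the set of all edges, and set all $m_e=0$. In round $r=1,2,\dots$, put $\varepsilon_r=2^{-r}$ and $\tau_r=4^{r+1}L$, and choose a matching $a\subseteq E_r$.

1. **Outer matchings.** For $s=1,\dots,M$, play the following for $\tau_r$ turns. Player $n$ plays $i=n+s\pmod M$ if $a$ does not use arm $i$ and $(n,i)\in E_r$. Otherwise she plays $a_n$.
2. **Rotations or inner matchings.** If $16\varepsilon_r\ge d$, play each of the $N$ *rotations* $n\mapsto a_{n+s\,(\mathrm{mod}\,N)}$ for $\tau_r$ turns. Otherwise, for each edge of $E_r$ whose arm is used by $a$, play for $\tau_r$ turns an *inner matching*, meaning one that lies in $E_r$ and contains this edge.
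3. **Update.** For $e\in E_r$, let $\bar X_e$ be the mean of its first $\tau_r$ samples in this round. Its owner picks $q_e\in\{-3,\dots,3\}$ to minimize $|m_e+q_e\varepsilon_r-\bar X_e|$. Share these digits by Lemma 2, with the matching $a$, $\ell=3M$ and $w=r$. Replace $m_e$ by $m_e+q_e\varepsilon_r$.
4. **Elimination.** Let $\varphi_r$ be the maximum of $\min_{e\in b}m_e$ over matchings $b\subseteq E_r$. Let $E_{r+1}$ be the union of the matchings $b\subseteq E_r$ with $\min_{e\in b}m_e\ge\varphi_r-2\varepsilon_r$.

---

Each $E_r$ is a nonempty union of matchings, so $a$ and the inner matchings exist. There are at most $N^2$ inner matchings in a round. The profiles in step 1 are matchings inside $E_r$, because the players who leave $a$ move to distinct unused arms. Steps 1 and 2 together sample every edge of $E_r$ at least $\tau_r$ times.

**Lemma 7 (Pilot).** We always have $d\ge1/(2N)$. If $\Delta\ge1/N$, then $\frac34\Delta\le d\le\frac54\Delta$ with probability at least $1-N^{-2}$.

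*Proof.* The first claim holds by definition. By Hoeffding's inequality, with probability at least $1-N^{-2}$ all the pilot means have error at most $1/(16N)$. The rounded means then have error at most $1/(8N)$, so $|\tilde\Delta_b-\Delta_b|\le1/(4N)\le\Delta/4$ for all $b$. In that case $\tilde\Delta_b\ge1/(2N)$ exactly when $b$ is suboptimal, and the claim follows. If all matchings are optimal, then $d=\Delta=1$. ∎

Call a run *clean* if every $\bar X_e$ computed in any round $r$ of it satisfies $|\bar X_e-\mu_e|\le\varepsilon_r/2$.

**Lemma 8 (Elimination).** A run begins at most $L$ rounds, and it is clean with probability at least $1-2NML\exp(-2L)$. In a clean run, every matching inside $E_r$ has gap at most $8\varepsilon_r$.

*Proof.* Round $L$ alone would last more than $2^L$ turns. By Hoeffding's inequality, each mean is inaccurate with probability at most $2\exp(-\tau_r\varepsilon_r^2/2)=2\exp(-2L)$. This proves the first two claims.

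For a clean run, we show by induction that three properties hold at the start of round $r$:

- $E_r$ contains every optimal matching;
- $|m_e-\mu_e|\le2\varepsilon_r$ for all $e\in E_r$;
- $\mu_e\ge\gamma^*-8\varepsilon_r$ for all $e\in E_r$.

They hold for $r=1$. If they hold for $r$, then $|\bar X_e-m_e|\le\frac52\varepsilon_r$. The updated $m_e$ is therefore within $\varepsilon_r/2$ of $\bar X_e$, and so within $\varepsilon_r=2\varepsilon_{r+1}$ of $\mu_e$. It follows that $|\varphi_r-\gamma^*|\le\varepsilon_r$.

An optimal matching $b$ has $\min_{e\in b}m_e\ge\gamma^*-\varepsilon_r\ge\varphi_r-2\varepsilon_r$, so it survives. Every $e\in E_{r+1}$ has $\mu_e\ge\varphi_r-3\varepsilon_r\ge\gamma^*-8\varepsilon_{r+1}$. This completes the induction, and the third property gives the claim. ∎

## 9 Conclusions and Future Work

The optimal regret for learning a max-min fair matching is $(C(\nu)+o(1))\log T$, whether or not the players have a controller. The worst case of $C(\nu)$ has order $H(\Delta)$, which changes form at $\Delta=1/N$. For long horizons, the minimax regret has order $\sqrt{(M+N^2)T}$ up to a factor $\sqrt{\log T}$.

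Several questions remain. Our bound on the lower-order term in Theorem 1 is exponential in a power of $1/\Delta$, and we do not know whether a single algorithm can satisfy both theorems. We have not optimized local computation. Finally, our algorithms, like BEACON, reveal quantized estimates to the other players, which those of Bistritz et al. (2020) and Leshem (2023) do not. It would be interesting to know whether $C(\nu)$ can be attained while all estimates stay local.

## 10 Proof of Theorem 1

Let $k_0$ be large enough that Lemmas 3–6 apply to all $k\ge k_0$. The ranking has finite expected length, and the epochs before $k_0$ have bounded length. Together they contribute $O(1)$.

For $k\ge k_0$, let $R_k$ be the expected regret of the whole of epoch $k$. Its parts are bounded as follows.

- Exploration and all sharing cost at most $Mk^3+O(\log k)$.
- By Lemma 4, the matching phase costs at most $5C(\nu)k^4+O(k^3)+O(k^6)\,\mathbb P(G_k^c)$.
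- By Lemma 3(ii), the batches play only optimal matchings on $G_k$. They cost $O(k^7)\,\mathbb P(G_k^c)$.
- The fallback sweeps last $Mk^7$ turns, so by Lemma 5 they cost $O(1)$.
- By Lemma 6, exploitation costs at most $\lceil\exp(k^5)\rceil\big(\exp(-k^5)+6NM\exp(-2k^5)\big)=O(1)$.

Since $\mathbb P(G_k^c)$ is negligible, $R_k\le5C(\nu)k^4+O(k^3)$.

Epoch $k$ lasts at least $\exp(k^5)$ turns. The first $T$ turns therefore meet no epoch beyond $k_T=\lfloor\log^{1/5}T\rfloor+2$. Gaps are nonnegative, so

$$R(T)\le O(1)+\sum_{k=k_0}^{k_T}\big(5C(\nu)k^4+O(k^3)\big)\le C(\nu)k_T^5+O(k_T^4)=C(\nu)\log T+O(\log^{4/5}T).$$

This holds on every instance, so Algorithm 1 is uniformly good. Proposition 1 then gives the limit and its optimality. ∎

## 11 Proof of Theorem 2

All constants in this section are absolute. Let $L=2,4,\dots,2^J$ be the runs that could begin by turn $T$. Then $2^J\le2\log_2T$, so these values of $L$ sum to $O(\log T)$.

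**Overhead.** By Lemmas 1 and 2, the ranking and the pilot cost $O(N^2M\log M)$. By Lemma 8, runs that are not clean contribute at most $\sum_L2^L\cdot2NML\exp(-2L)=O(NM)$. From here on we count only clean runs.

**Sharing.** In round $r$ we have $2^r\Delta_a\le8$. By Lemma 2, sharing in one run costs at most

$$\sum_{r=1}^L18N\Big(\frac{3NM}r+1\Big)=O(N^2M\log L+NL).$$

Over all runs this is $O(N^2MJ^2+N\log T)$. If $2^{J/2}\ge N^2$, then $N^2J^2=O(2^J)=O(\log T)$. Otherwise $J\le4\log_2M$. In both cases sharing costs $O(M\log T+N^2M\log^2M)$. Note that $M\le H(\Delta)$.

**Sampling.** By Lemma 8, one outer or inner matching in round $r$ costs at most $8\varepsilon_r\tau_r=32L2^r$. It costs nothing if $8\varepsilon_r<\Delta$. A rotation costs at most $\tau_r$ and is played only if $2^r\le16/d$. Summing these geometric series over rounds and runs gives the following totals:

$$\text{outer: }O\Big(\frac M\Delta\log T\Big),\qquad\text{inner: }O\Big(\frac{N^2}\Delta\log T\Big),\qquad\text{rotations: }O\Big(\frac N{d^2}\log T\Big).\tag{9}$$

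Suppose first that $\Delta<1/N$, so that $H(\Delta)=(M+N^2)/\Delta$. By Lemma 7, $N/d^2\le4N^3\le4N^2/\Delta$. So all three terms in (9) are $O(H(\Delta)\log T)$.

Now suppose that $\Delta\ge1/N$, so that $H(\Delta)=M/\Delta+N/\Delta^2$. If $\frac34\Delta\le d\le\frac54\Delta$, the rotations cost $O(N\Delta^{-2}\log T)$. Inner matchings are then played only when $8\varepsilon_r<d/2<\Delta$, so they cost nothing. By Lemma 7, the other values of $d$ have total probability at most $N^{-2}$. For these values the last two terms in (9) are $O(N^3\log T)$, so they add $O(N\log T)$ in expectation. This proves the first bound of the theorem.

**The gap-free bound.** Put $x=\sqrt{(M+N^2)\log T/T}$. Outer and inner matchings cost $O((M+N^2)x^{-1}\log T)$ in the rounds with $\varepsilon_r\ge x$, and at most $8x$ per turn in the other rounds. Their total is $O(\sqrt{(M+N^2)T\log T})$.

Everything else costs $O((N^3+M)\log T+N^2M\log^2M)$. If $T\le M^8$, then $(N^3+M)\log T=O(N^2M\log M)$. Otherwise $(N^3+M)\log T\le2T^{3/8}\log T=O(\sqrt T)$. This proves the second bound. ∎
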